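\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{subsection}

\DeclareMathOperator{\Cour}{\mathtt{Q}}
\DeclareMathOperator{\Symm}{\mathtt{S}}
\DeclareMathOperator{\CA}{CA}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\coker}{coker}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bal}{\mathrm{bal}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

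\begin{document}

\title{On transgression for Leibniz algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Leibniz algebroid is the component of degree $-1$ of a Lie algebroid on the shifted tangent bundle, with the derived bracket, if and only if its symmetrized bracket is a first order differential operator on the symmetric square. We construct and compute the universal such Lie algebroid. We also extend the equivalence of Bressler and Rengifo from Courant extensions to all Courant algebroids of positive dimension.
\end{abstract}

\maketitle

\section{Introduction}
The component of degree $-1$ of a differential graded Lie algebra is a Leibniz algebra under the derived bracket (\cite{KS}). Many brackets of generalized geometry are known to be of this form, among them those of Courant algebroids (\cite{R}, \cite{S}) and of closed form Leibniz algebroids (\cite{Ba}). P.~Bressler and C.~Rengifo found a version of this statement which accounts for the module structure and the anchor as well. In \cite{BR} they attach to a higher-dimensional Courant algebroid on a manifold $X$ its \emph{transgression}, a Lie algebroid on $X^\sharp = T[1]X$ marked by a central section. Their main theorem says that the transgression is initial among the marked Lie algebroids which receive a Courant-to-Lie morphism. For Courant extensions of a given Lie algebroid they prove that transgression is an equivalence of categories; see also \cite{BR2}.

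In this paper we determine exactly which Leibniz algebroids can be transgressed. Neither a pairing with values in forms nor a marking is needed. Our main result (Theorem \ref{thm: main}) says that the functor $\cB \mapsto \cB^{-1}$, from Lie algebroids on $X^\sharp$ to Leibniz algebroids on $X$, has a left adjoint $\tau$, and that $\cQ \to (\tau\cQ)^{-1}$ is an isomorphism if and only if $\cQ$ is \emph{balanced}. For a vector bundle this is the single identity
\[
\{fa,b\} + \{b,fa\} = \{a,fb\} + \{fb,a\}, \qquad f\in\cO_X,\quad a,b\in\cQ .
\]
The identity is necessary over any non-negatively graded base, and it does not always hold. It holds for Courant algebroids of every dimension, for the $E$-Courant algebroids of \cite{CLS} and for the $\mathsf{G}$-algebroids of \cite{BHVW}. We compute $\tau\cQ$ (Theorem \ref{thm: structure}) and show that it has a quotient, with the same component of degree $-1$, concentrated in degrees from $-\dim X-2$ to $\dim X$. This range is optimal (Theorem \ref{thm: bounded}).

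We also treat the case in which all the components of negative degree are prescribed (Theorem \ref{thm: hierarchies}). The main theorem of \cite{BR} is a special case, and their equivalence extends to all Courant algebroids of positive dimension (Theorem \ref{thm: courant}). That a Courant algebroid can be recovered from its transgression is known from \cite{BR} and \cite{BR2}; what is new here is the description of the essential image.

When $X$ is a point every Leibniz algebra is balanced, and differential graded Lie algebras inducing a given Leibniz bracket were constructed under the name of tensor hierarchies in \cite{L}, \cite{LPa} and \cite{LS}; see also \cite{BH} and \cite{KoS}. The algebra $\fg$ of \ref{subsection: g} is the free version of those constructions and is not new. The difficulty over a manifold is to make differential forms act without losing any of $\cQ$. The displayed identity is one of the conditions in the definition of a symmetric Leibniz algebroid by B.~Jubin, N.~Poncin and K.~Uchino, who realize the bracket of such an algebroid as a derived bracket in a differential graded Lie algebra (\cite{JPU}; see also \cite{GKP}). Here that identity alone is assumed, and the outcome is a Lie algebroid on $X^\sharp$. As in \cite{BR}, the modules which we construct need not be locally free.

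In Section \ref{section: leibniz} we introduce balanced Leibniz algebroids and show that derived brackets are balanced.

In Section \ref{section: hierarchies} we describe the negative parts of Lie algebroids on $X^\sharp$ and the universal way of extending them.

Section \ref{section: main} contains the construction of $\tau\cQ$ and the proof of the main result.

In Section \ref{section: courant} we return to Courant algebroids and give some examples.

The proofs of three lemmas which amount to checking identities are collected in Section \ref{section: proofs}.

\subsection{Notation}
The manifold $X$ may be $C^\infty$, real analytic or complex. We write $\cO$, $\cT$ and $\Omega = \bigoplus_p\Omega^p$ for the sheaves of complex valued functions, vector fields and forms; real coefficients would do equally well. Elements of sheaves are local sections, and ``spanned'' means locally spanned. Elements of graded objects are homogeneous, and in an exponent of $-1$ an element stands for its degree. The letters $\alpha,\beta$ denote $1$-forms. The sign $\cyc$ denotes the sum over the cyclic permutations of $a,b,c$.

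\section{Leibniz algebroids}\label{section: leibniz}

\subsection{Lie algebroids on $X^\sharp$}
The DG-manifold $X^\sharp$ has the structure sheaf $(\Omega,d)$. Its tangent sheaf $\cT_{X^\sharp}$ is spanned over $\Omega$ by the derivations $\iota_\xi$ and $L_\xi=[d,\iota_\xi]$, $\xi\in\cT$. It vanishes in degrees $\leqslant -2$ and is equal to $\cT$ in degree $-1$.

A \emph{Lie algebroid on $X^\sharp$} is a DG $\Omega$-module $(\cB,\delta)$ with a structure of a DG Lie algebra over $\CC$ and an $\Omega$-linear morphism of DG Lie algebras $\sigma\colon\cB\to\cT_{X^\sharp}$, the anchor, such that
\begin{equation}\label{leibniz rule}
[x,\omega y] = \sigma(x)(\omega)\,y + (-1)^{x\omega}\omega[x,y], \qquad \omega\in\Omega .
\end{equation}
In particular, the bracket of two elements of negative degree is $\cO$-bilinear.

If $\fg$ is a sheaf of DG Lie algebras with a morphism $\sigma\colon\fg\to\cT_{X^\sharp}$, then \eqref{leibniz rule} makes $\Omega\otimes_\CC\fg$ a Lie algebroid, the \emph{action algebroid}. Every morphism of DG Lie algebras $\fg\to\cB$ compatible with the anchors extends uniquely to a morphism of Lie algebroids $\Omega\otimes_\CC\fg\to\cB$.

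For a graded subsheaf of vector spaces $I$ of a DG $\Omega$-module, let $\langle I\rangle = \Omega I+\Omega\,\delta I$ be the DG submodule which it generates.

\begin{lemma}\label{lemma: quotient}
Suppose that a Lie algebroid $\cB$ is spanned over $\Omega$ by a DG Lie subalgebra $\fg$, and that $I\subset\cB$ satisfies $\sigma(I)=0$ and $[\fg,I]\subset I$. Then the Lie algebroid structure descends to $\cB/\langle I\rangle$.
\end{lemma}
\begin{proof}
The anchor is a morphism of DG modules, so it vanishes on $\langle I\rangle$. For $x\in\fg$ and $y\in I$ we have $[x,\delta y]=\pm(\delta[x,y]-[\delta x,y])\in\langle I\rangle$. By \eqref{leibniz rule} it follows that $[\fg,\langle I\rangle]\subset\langle I\rangle$. Finally, $[z,\omega x]=\pm\omega[z,x]$ for $z\in\langle I\rangle$, since $\sigma(z)=0$.
\end{proof}

\subsection{Balanced Leibniz algebroids}
A \emph{Leibniz algebroid} is an $\cO$-module $\cQ$ with a $\CC$-bilinear bracket $\{\ ,\ \}$ and an $\cO$-linear bracket preserving map $\pi\colon\cQ\to\cT$ such that
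\[
\{a,\{b,c\}\}=\{\{a,b\},c\}+\{b,\{a,c\}\},\qquad \{a,fb\}=f\{a,b\}+\pi(a)(f)\,b .
\]
Morphisms are $\cO$-linear maps preserving brackets and anchors. We abbreviate $\iota_{\pi(a)}$ and $L_{\pi(a)}$ to $\iota_a$ and $L_a$, and put
\[
S(a,b)=\{a,b\}+\{b,a\},\qquad \ell_f(a,b)=S(fa,b)-fS(a,b).
\]
It follows from the axioms that
\begin{gather}
\{S(a,b),c\}=0,\qquad \pi(S(a,b))=0,\qquad \pi(\ell_f(a,b))=0, \label{left center}\\
\{fa,b\}=f\{a,b\}-\pi(b)(f)\,a+\ell_f(a,b). \label{first slot}
\end{gather}
Formula \eqref{first slot} shows that $\ell_f(a,b)$ is $\cO$-linear in $b$.

\begin{definition}
A Leibniz algebroid $\cQ$ is \emph{balanced} if there is an $\cO$-linear map $\Omega^1\otimes_\cO\Symm^2_\cO\cQ\to\cQ$, written $\alpha\otimes ab\mapsto\lambda_\alpha(a,b)$, such that $\ell_f=\lambda_{df}$ for all $f\in\cO$.
\end{definition}

In other words, $S$ is a first order differential operator $\Symm^2_\cO\cQ\to\cQ$ with symbol $\lambda$. The symbol is unique, is preserved by morphisms, and satisfies $\pi\circ\lambda=0$.

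\begin{lemma}\label{lemma: balanced}
{~}
\begin{enumerate}
\item $\cQ$ is balanced if and only if, in all local coordinates $x_i$,
\begin{equation}\label{balanced in coordinates}
\ell_f(a,b)-\sum_i\frac{\partial f}{\partial x_i}\,\ell_{x_i}(b,a)=0 .
\end{equation}
\item If $\cQ$ is locally free of finite rank, then it is balanced if and only if $S(fa,b)=S(a,fb)$ for all $f$, $a$, $b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both conditions are clearly necessary. Assume \eqref{balanced in coordinates}. Taking $f=x_i$ we see that $\ell_{x_i}$ is symmetric, hence $\cO$-bilinear. Put $\lambda_{dx_i}=\ell_{x_i}$. Then $\lambda_{df}=\ell_f$, so the local definitions agree.

The condition in (2) says that $\ell_f$ is symmetric. Then it is $\cO$-bilinear, and $\ell_{fg}(a,b)=\ell_f(ga,b)+f\ell_g(a,b)=g\ell_f(a,b)+f\ell_g(a,b)$. The components of $f\mapsto\ell_f(a,b)$ in a local frame are therefore derivations of $\cO$, that is, vector fields. This gives \eqref{balanced in coordinates}.
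\end{proof}

For any $\cQ$ let $\cQ_\bal$ be the quotient by the smallest $\cO$-submodule which is a two-sided ideal and contains the left hand sides of \eqref{balanced in coordinates}. This submodule lies in $\ker\pi$. Hence $\cQ_\bal$ is a balanced Leibniz algebroid, and every morphism from $\cQ$ to a balanced one factors uniquely through it.

The Leibniz identity imposes strong conditions on the symbol. Put
\[
\nu_{\alpha,\beta}(a;b,c)=\lambda_\alpha(a,\lambda_\beta(b,c))-(\iota_a\beta)\,\lambda_\alpha(b,c).
\]
This expression is $\cO$-multilinear and symmetric in $b,c$.

\begin{lemma}\label{lemma: identities}
In a balanced Leibniz algebroid
\begin{enumerate}
\item $\{a,\lambda_\alpha(b,c)\}=\lambda_{L_a\alpha}(b,c)+\lambda_\alpha(\{a,b\},c)+\lambda_\alpha(b,\{a,c\})$;
\item $\nu_{\alpha,\beta}=-\nu_{\beta,\alpha}$;
\item $\cyc\nu_{\alpha,\beta}(a;b,c)=0$.
\end{enumerate}
\end{lemma}
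\begin{proof}
See \ref{subsection: proof of identities}.
\end{proof}

\subsection{Derived brackets}
For a Lie algebroid $\cB$ on $X^\sharp$ let $\Cour(\cB)$ be the $\cO$-module $\cB^{-1}$ with the bracket $\{a,b\}=[\delta a,b]$ and the anchor $\pi$ defined by $\sigma(a)=\iota_{\pi(a)}$.

\begin{lemma}\label{lemma: derived}
$\Cour(\cB)$ is a balanced Leibniz algebroid, with $S(a,b)=\delta[a,b]$ and $\lambda_\alpha(a,b)=\alpha[a,b]$.
\end{lemma}
\begin{proof}
The Leibniz identity follows from the Jacobi identity and $\delta\{a,b\}=[\delta a,\delta b]$. The other axioms follow from $\sigma(\delta a)=L_a$. We have $\delta[a,b]=[\delta a,b]-[a,\delta b]=S(a,b)$. Since $[a,b]$ is symmetric and $\cO$-bilinear, $\ell_f(a,b)=\delta(f[a,b])-f\delta[a,b]=df\cdot[a,b]$.
\end{proof}

A \emph{realization} of $\cQ$ is a Lie algebroid $\cB$ on $X^\sharp$ together with an isomorphism $\cQ\cong\Cour(\cB)$.

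\begin{remark}
The identity $S(fa,b)=\delta[fa,b]=\delta[a,fb]=S(a,fb)$ holds for Lie algebroids on any DG-manifold whose structure sheaf is $\cO$ in degree zero and vanishes in negative degrees. So, in view of Theorem \ref{thm: main}, replacing $X^\sharp$ by another such base produces no new Leibniz algebroid structures on vector bundles. We do not consider bases with functions of negative degree.
\end{remark}

\section{Transgression for hierarchies}\label{section: hierarchies}

\subsection{Negative modules}
We call a DG $\Omega$-module \emph{negative} if it is concentrated in negative degrees. For any DG $\Omega$-module $M$ the quotient $M^{<0}:=M/M^{\geqslant0}$ is a negative module.

For a negative module $N$ let $\widehat N$ be the complex of sheaves obtained from $N$ by placing $N^{-1}/\delta N^{-2}$ in degree zero, the new differential being the projection $a\mapsto\bar a$. Let $I_N\subset\Omega\otimes_\CC\widehat N$ be spanned by the elements
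\[
r(\omega,y)=\omega\otimes y-1\otimes\omega y,\qquad y\in N,\quad \deg\omega+\deg y<0,
\]
and let $N^+=(\Omega\otimes_\CC\widehat N)/\langle I_N\rangle$.

\begin{lemma}\label{lemma: modules}
The functor $N\mapsto N^+$ is left adjoint to $M\mapsto M^{<0}$, and the unit $N\to(N^+)^{<0}$ is an isomorphism.
\end{lemma}
\begin{proof}
A morphism $N\to M^{<0}$ extends uniquely to a map of complexes $\widehat N\to M$, hence to a morphism of DG modules $\Omega\otimes_\CC\widehat N\to M$, and the latter vanishes on $I_N$. Restriction gives the inverse correspondence. The unit is surjective by the definition of $I_N$. The adjunction, applied to the identity map $N\to N^{<0}$, provides it with a left inverse.
\end{proof}

We say that $M$ is \emph{negatively presented} if the counit $(M^{<0})^+\to M$ is an isomorphism.

For an $\cO$-module $\cE$ put $\cE^\sharp=(\cE[1])^+$. Comparing generators and relations, we see that this is the module $\mathtt{pr}_*\mathtt{ev}^*\cE=\Omega[\epsilon]\otimes_\cO\cE$ of \cite{BR}, where $\epsilon$ has degree $-1$ and $\cO$ acts on $\Omega[\epsilon]$ through $f\mapsto f+df\cdot\epsilon$. As an $\cO$-module $\Omega[\epsilon]$ is an extension of $\Omega$ by $\Omega\epsilon$, hence flat. So the functor $\cE\mapsto\cE^\sharp$ is exact.

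\begin{lemma}\label{lemma: criterion}
Suppose that $M$ is locally free as a graded $\Omega$-module. Then $M$ is negatively presented if and only if the complex $M_0=M/\Omega^{\geqslant1}M$ vanishes in positive degrees and $H^{-1}(M_0)=H^0(M_0)=0$. In particular, $\Omega[n]$ is negatively presented for $n\geqslant2$.
\end{lemma}
\begin{proof}
The functor $M\mapsto M_0$ is left adjoint to the inclusion of complexes of $\cO$-modules into DG $\Omega$-modules, so $(N^+)_0=\widehat{N_0}$. The stated condition therefore means that the counit is an isomorphism modulo $\Omega^{\geqslant1}$. If this is so, the counit is surjective, because $\Omega^{\geqslant1}$ is nilpotent. It then splits locally as a map of graded modules. Its kernel $K$ thus satisfies $K=\Omega^{\geqslant1}K$, and $K=0$.
\end{proof}

\subsection{Hierarchies}
The following notion is an analogue over $X$ of the infinity-enhanced Leibniz algebras of \cite{BH}, in the form given to them in \cite{LPa}.

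\begin{definition}
A \emph{hierarchy} is a negative module $N$ together with a structure of a DG Lie algebra on the complex $\widehat N$ and a morphism of DG Lie algebras $\sigma\colon\widehat N\to\cT_{X^\sharp}$, such that $\sigma(\omega y)=\omega\sigma(y)$ and \eqref{leibniz rule} hold for $x\in\widehat N$, $y\in N$ and $\deg\omega+\deg y<0$.
\end{definition}

A morphism of hierarchies is a morphism of DG modules $N\to N'$ whose extension $\widehat N\to\widehat{N'}$ preserves brackets and anchors.

If $\cB$ is a Lie algebroid on $X^\sharp$, then $N=\cB^{<0}$ is a hierarchy. The bracket of $\cB$ is used in negative degrees, and $[\bar a,y]=[\delta a,y]$, $[\bar a,\bar b]=\overline{\{a,b\}}$, $\sigma(\bar a)=L_a$. The natural map $\widehat N\to\cB$ is a morphism of DG Lie algebras.

\begin{theorem}\label{thm: hierarchies}
For a hierarchy $N$ the module $N^+$ has a canonical structure of a Lie algebroid on $X^\sharp$. The resulting functor is left adjoint to $\cB\mapsto\cB^{<0}$. It is an equivalence between the category of hierarchies and the category of negatively presented Lie algebroids on $X^\sharp$.
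\end{theorem}
\begin{proof}
In the action algebroid $\Omega\otimes_\CC\widehat N$ we have $\sigma(r(\omega,y))=0$ and
\[
[x,r(\omega,y)]=r(\sigma(x)(\omega),y)+(-1)^{x\omega}r(\omega,[x,y]),\qquad x\in\widehat N .
\]
The right hand side lies in $I_N$ because $\deg x\leqslant0$. By Lemma \ref{lemma: quotient}, $N^+$ is a Lie algebroid, and by Lemma \ref{lemma: modules} the unit $N\to(N^+)^{<0}$ is an isomorphism of hierarchies.

A morphism of hierarchies $N\to\cB^{<0}$ gives a morphism of DG Lie algebras $\widehat N\to\cB$ compatible with the anchors. The morphism $N^+\to\cB$ of Lemma \ref{lemma: modules} is therefore one of Lie algebroids. This proves the adjunction. A left adjoint with invertible unit is an equivalence onto the full subcategory on which the counit is invertible.
\end{proof}

\section{Transgression for Leibniz algebroids}\label{section: main}

\subsection{The main theorem}

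\begin{theorem}\label{thm: main}
The functor $\Cour$, from Lie algebroids on $X^\sharp$ to Leibniz algebroids on $X$, has a left adjoint $\tau$. For every Leibniz algebroid $\cQ$ the unit induces an isomorphism $\cQ_\bal\cong\Cour(\tau\cQ)$. In particular, $\cQ$ has a realization if and only if it is balanced, and $\tau$ is fully faithful on balanced Leibniz algebroids.
\end{theorem}

By Lemma \ref{lemma: derived}, morphisms $\cQ\to\Cour(\cB)$ are the same as morphisms $\cQ_\bal\to\Cour(\cB)$. So it is enough to construct a universal realization of a balanced Leibniz algebroid, and we assume for the rest of this section that $\cQ$ is balanced. We first build, out of $\pi$ and $\lambda$, a graded Lie algebra $P$ with an action of $\Omega$. We then use $P$ to control a quotient of an action algebroid.

\subsection{The graded Lie algebra $P$}
Let $W=\bigoplus_{p\geqslant1}\cQ^{\otimes p}$, the tensor powers being taken over $\cO$, with $\cQ^{\otimes p}$ in degree $-p$. For $x\in W$ define an $\cO$-linear operator $t_x$ on $W$ by
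\[
t_ay=a\otimes y\quad(a\in\cQ),\qquad t_{a\otimes x}=[t_a,t_x],
\]
where the bracket is the graded commutator. (This is the free Leibniz algebra of \cite{LP}, in the graded setting.) Induction on the length of $x$ gives $t_{t_xy}=[t_x,t_y]$. Put
\[
s(x,y)=t_xy+(-1)^{xy}t_yx ,
\]
and let $Z\subset W$ be the submodule spanned by these elements. Since $t_at_x=t_{t_ax}+(-1)^xt_xt_a$, we have
\begin{equation}\label{t is a derivation}
t_as(x,y)=s(t_ax,y)+(-1)^xs(x,t_ay).
\end{equation}
Suppose that $R\supset Z$ is a graded submodule stable under all $t_a$. Then $t_xR\subset R$, and $t_zy=s(z,y)\pm t_yz\in R$ for $z\in R$. Hence $[x,y]=t_xy$ makes $W/R$ a graded Lie $\cO$-algebra. For $R=Z$ it is the free graded Lie $\cO$-algebra on $\cQ[1]$.

Let a $1$-form $\alpha$ act on $W$ by the $\cO$-linear operator of degree one defined by
\begin{gather*}
\alpha\, a=0,\qquad \alpha(a\otimes b)=\lambda_\alpha(a,b),\\
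\alpha(a\otimes y)=(\iota_a\alpha)\,y-a\otimes\alpha y\qquad(\deg y\leqslant-2).
\end{gather*}
Then
\begin{equation}\label{degree three}
\alpha\beta(a\otimes b\otimes c)=-\nu_{\alpha,\beta}(a;b,c),
\end{equation}
and $\alpha\alpha(a\otimes y)=a\otimes\alpha\alpha y$ if $\deg y\leqslant-3$. By Lemma \ref{lemma: identities}(2) and induction, $\alpha\alpha=0$. Thus $W$ is a graded $\Omega$-module.

Put $\iota_x=0$ for $\deg x\leqslant-2$. On $W^{\leqslant-2}$ the graded commutator of $\alpha$ and $t_a$ is multiplication by a function, and this commutes with every $t_b$. Therefore
\begin{equation}\label{alpha and t}
\alpha\,t_xy=(\iota_x\alpha)\,y+(-1)^xt_x\,\alpha y\qquad\text{for }\deg y\leqslant-2 .
\end{equation}

The action of $\Omega$ need not preserve $Z$. The next proposition, on which the whole construction rests, shows that the submodule generated by $Z$ still does not reach degree $-1$.

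\begin{proposition}\label{prop: key}
$R:=Z+\Omega^1Z$ is an $\Omega$-submodule of $W$. It is stable under all $t_a$, and $R^{-1}=0$.
\end{proposition}
\begin{proof}
We have $Z^{-1}=0$, and $Z^{-2}$ is spanned by the elements $a\otimes b-b\otimes a$. These are annihilated by $\Omega^1$, since $\lambda$ is symmetric. So $R^{-1}=0$. Stability under $t_a$ follows from \eqref{t is a derivation} and \eqref{alpha and t}.

It remains to prove that $\beta\alpha z\in R$ for $z\in Z^{-p}$. We use induction on $p$, the case $p=2$ being trivial. The module $Z^{-3}$ is spanned by the elements
\begin{equation}\label{cubic}
s(a,b\otimes c)=a\otimes b\otimes c+b\otimes c\otimes a+c\otimes b\otimes a ,
\end{equation}
which are annihilated by $\beta\alpha$ according to \eqref{degree three} and Lemma \ref{lemma: identities}(3). Let $p\geqslant4$.

Suppose first that $z=s(x,y)$ with $\deg x,\deg y\leqslant-2$. By \eqref{alpha and t},
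\[
\alpha\,t_xy=(-1)^xt_x\,\alpha y=(-1)^xs(x,\alpha y)-(-1)^{xy}t_{\alpha y}x .
\]
We have $\iota_{\alpha y}=0$, for reasons of degree if $\deg y\leqslant -3$ and because $\pi\circ\lambda=0$ if $\deg y=-2$. Applying $\beta$ and using \eqref{alpha and t} again, we get the first of the equalities
\begin{align*}
\beta\alpha\,t_xy&=(-1)^x\beta\, s(x,\alpha y)+(-1)^{xy+y}\,t_{\alpha y}\,\beta x,\\
\alpha\beta\,t_yx&=(-1)^y\alpha\, s(y,\beta x)+(-1)^{xy+x}\,t_{\beta x}\,\alpha y .
\end{align*}
The second is obtained by exchanging $x$ with $y$ and $\alpha$ with $\beta$. Since $\beta\alpha z=\beta\alpha\,t_xy-(-1)^{xy}\alpha\beta\,t_yx$, they give
\[
\beta\alpha z=(-1)^x\beta\, s(x,\alpha y)-(-1)^{xy+y}\alpha\, s(y,\beta x)-(-1)^xs(\beta x,\alpha y)\in R .
\]

The remaining generators of $Z^{-p}$ have the form $s(a,b\otimes w)$ with $\deg w\leqslant-2$. By \eqref{t is a derivation},
\[
s(a,b\otimes w)=s(b\otimes a,w)-t_bz',\qquad z'=s(a,w).
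\]
The first term has just been treated. As $\deg z'\leqslant-3$, formula \eqref{alpha and t} gives
\[
\beta\alpha\,t_bz'=(\iota_b\alpha)\,\beta z'-(\iota_b\beta)\,\alpha z'+t_b\,\beta\alpha z' ,
\]
and this lies in $R$ by the induction hypothesis.
\end{proof}

Let $P=W/R$. It is a graded Lie $\cO$-algebra and a graded $\Omega$-module, with $P^{-1}=\cQ$. For $a,b\in\cQ$, $y\in P$ and $\deg\omega+\deg y<0$ we have
\begin{equation}\label{relations in P}
\alpha[a,b]=\lambda_\alpha(a,b),\qquad [a,\omega y]=(\iota_a\omega)\,y+(-1)^\omega\omega[a,y] ;
\end{equation}
the second formula follows from \eqref{alpha and t} by induction on $\deg\omega$.

\subsection{The action algebroid}\label{subsection: g}
Let $F$ be the sheaf of free graded Lie algebras \emph{over $\CC$} on $\cQ[1]$. Let $\fg^0$ be the quotient of $\cQ$ by the $\CC$-span of the elements $S(a,b)$. By \eqref{left center} it is a Lie algebra. It acts on $\cQ$ by $[\bar a,b]=\{a,b\}$, hence on $F$ by derivations. Put $\fg=\fg^0\ltimes F$.

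Let $\delta\colon F\to\fg$ be the derivation of degree one with $\delta a=\bar a$, and set $\delta\fg^0=0$. It commutes with the action of $\fg^0$, because it does so on generators. Thus $\delta$ is a derivation of $\fg$, and $\delta^2=0$, again by a check on generators. In the same way, $\sigma(a)=\iota_a$ and $\sigma(\bar a)=L_a$ define a morphism of DG Lie algebras $\sigma\colon\fg\to\cT_{X^\sharp}$.

Let $G=\Omega\otimes_\CC\fg$ be the action algebroid. We write $a$ for $1\otimes a$; note that $f\otimes a$ and $1\otimes fa$ are different elements of $G$. Let $\phi\colon F\to P$ be the morphism of graded Lie algebras which is the identity on $\cQ$. Define a morphism of graded $\Omega$-modules
\[
e\colon G^{<0}\to P,\qquad e(\omega\otimes u)=\omega\,\phi(u).
\]
By \eqref{relations in P},
\begin{equation}\label{e and brackets}
e([a,x])=[a,e(x)]\qquad\text{for }a\in\cQ,\ x\in G^{<0}.
\end{equation}

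Filter $G$ by $G_p=\Omega^{\leqslant p}\otimes_\CC\fg$. The formula $(-1)^\omega\omega\otimes[a,u]=[a,\omega\otimes u]-\iota_a\omega\otimes u$ and induction on $p$ show that
\begin{equation}\label{span two}
G_p^{-2}\ \text{ is spanned over $\CC$ by the }[a,j],\quad a\in\cQ,\ j\in G_p^{-1}.
\end{equation}
It is also clear that
\begin{equation}\label{span one}
G_{p+1}^{-1}\ \text{ is spanned over $\CC$ by }\cO\otimes_\CC\cQ\text{ and the }df\cdot y,\quad y\in G_p^{-2}.
\end{equation}

\begin{lemma}\label{lemma: e}
For $a\in\cQ$ and $j\in G^{-1}$
\begin{enumerate}
\item $e(\alpha[a,j])=\lambda_\alpha(a,e(j))$;
\item $\sigma(j)=\iota_{e(j)}$;
\item $e([\delta a,j])=\{a,e(j)\}$;
\item $e(\delta[a,j])=S(a,e(j))$.
\end{enumerate}
\end{lemma}
\begin{proof}
See \ref{subsection: proof of e}.
\end{proof}

\subsection{Construction of $\tau\cQ$}
Let $J$ be the kernel of $e\colon G^{-1}\to\cQ$, and let $I\subset G$ be the $\CC$-span of the elements
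\[
[a_1,[a_2,\ldots,[a_r,j]\ldots]],\qquad r\geqslant0,\quad a_i\in\cQ,\quad j\in J .
\]
By Lemma \ref{lemma: e}(2), $\sigma(I)=0$. The subsheaf $I$ is stable under $[a,\ ]$ by definition, and under $[\delta a,\ ]$ by Lemma \ref{lemma: e}(3). The elements $a$ and $\delta a$ generate $\fg$, so $[\fg,I]\subset I$. By Lemma \ref{lemma: quotient},
\[
\tau\cQ:=G/\langle I\rangle
\]
is a Lie algebroid on $X^\sharp$.

\begin{lemma}\label{lemma: e descends}
The map $e$ vanishes on the components of negative degree of $\langle I\rangle$.
\end{lemma}
\begin{proof}
By \eqref{e and brackets}, $e(I)=0$. Since $e$ is $\Omega$-linear, it is enough to show that $e(\delta x)=0$ for $x=[a,x']$ with $x'\in I$. If $\deg x'=-1$, then $x'\in J$ and this is Lemma \ref{lemma: e}(4). Otherwise $\delta x=[\delta a,x']-[a,\delta x']$. The first term lies in $I$, and $e([a,\delta x'])=[a,e(\delta x')]=0$ by induction on the degree.
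\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Lemma \ref{lemma: e descends}, $\langle I\rangle^{-1}=J$. Hence $e$ induces an isomorphism of $\cO$-modules $(\tau\cQ)^{-1}\cong\cQ$. Its inverse $a\mapsto1\otimes a$ preserves brackets and anchors by the definition of $\fg$. Thus $\tau\cQ$ is a realization of $\cQ$.

Let $\psi\colon\cQ\to\Cour(\cB)$ be a morphism of Leibniz algebroids. It extends to a morphism of graded Lie algebras $F\to\cB$. Put $\psi(\bar a)=\delta\psi(a)$; this is well defined because $\delta\psi(S(a,b))=\delta\delta[\psi(a),\psi(b)]=0$. Checking on generators, we obtain a morphism of DG Lie algebras $\fg\to\cB$ compatible with the anchors, and so a morphism of Lie algebroids $\Psi\colon G\to\cB$.

We claim that $\Psi=\psi\circ e$ on $G^{-1}$. This is true on $G_0^{-1}=\cO\otimes_\CC\cQ$, since $\psi$ is $\cO$-linear. If it is true for $j$, then by Lemmas \ref{lemma: derived} and \ref{lemma: e}(1)
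\[
\Psi(\alpha[a,j])=\alpha[\psi(a),\psi(e(j))]=\psi(\lambda_\alpha(a,e(j)))=\psi(e(\alpha[a,j])).
\]
The claim now follows from \eqref{span two} and \eqref{span one} by induction on $p$. Consequently $\Psi$ vanishes on $J$, hence on $\langle I\rangle$, and gives a morphism $\tau\cQ\to\cB$ extending $\psi$. It is the only one, because $\cQ$ generates $\tau\cQ$.
\end{proof}

\subsection{The structure of $\tau\cQ$}

\begin{theorem}\label{thm: structure}
The Lie algebroid $\tau\cQ$ is negatively presented, and $e$ induces an isomorphism $(\tau\cQ)^{<0}\cong P$ of graded Lie algebras and graded $\Omega$-modules. In particular, apart from its differential, $(\tau\cQ)^{<0}$ depends only on the tensors $\pi$ and $\lambda$, and $(\tau\cQ)^{-2}$ is the $\cO$-module generated by the symmetric $\cO$-bilinear symbols $[a,b]$ subject to
\begin{equation}\label{degree two}
\cyc(\iota_a\alpha)\,[b,c]=\cyc\,[a,\lambda_\alpha(b,c)] .
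\end{equation}
\end{theorem}
\begin{proof}
Let $N=(\tau\cQ)^{<0}$. The map $W\to N$ given by
\[
a_1\otimes\cdots\otimes a_p\mapsto[a_1,[a_2,\ldots,[a_{p-1},a_p]\ldots]]
\]
takes $t_xy$ to the bracket of the images of $x$ and $y$, so it vanishes on $Z$. It is $\Omega$-linear by Lemma \ref{lemma: derived} and \eqref{leibniz rule}. Hence it induces a morphism $w\colon P\to N$, and $w\circ e$ is the projection $G^{<0}\to N$. The map $e$ is surjective and factors through $N$ by Lemma \ref{lemma: e descends}. So $w$ is an isomorphism. The relations \eqref{degree two} come from applying $\alpha$ to \eqref{cubic}.

By Theorem \ref{thm: hierarchies}, $N^+$ is a realization of $\cQ$. We obtain a morphism $\tau\cQ\to N^+$ whose composition with the counit $N^+\to\tau\cQ$ is the identity. It is surjective, because $N^+$ is spanned over $\Omega$ by $N$ and $\delta\cQ$, and the Lie algebra $N\cong P$ is generated by $\cQ$. Hence the counit is an isomorphism.
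\end{proof}

In general $\tau\cQ$ is unbounded below: over a point, $P$ is a free graded Lie algebra. There is, however, always a bounded realization.

\begin{theorem}\label{thm: bounded}
Let $m=\dim X$. Every balanced Leibniz algebroid $\cQ$ has a realization which is concentrated in degrees from $-m-2$ to $m$, and which is locally finitely generated over $\cO$ if $\cQ$ is. For every $m$ there is a balanced Leibniz algebroid on a vector bundle all of whose realizations are non-zero in both of the degrees $-m-2$ and $m$.
\end{theorem}
\begin{proof}
The image of $\fg$ spans $\tau\cQ$ over $\Omega$ and lies in non-positive degrees. So $\tau\cQ$ vanishes in degrees above $m$, and Lemma \ref{lemma: quotient} applies to $I'=(\tau\cQ)^{\leqslant-m-3}$. The submodule $\langle I'\rangle$ lies in degrees $\leqslant-2$. Hence $\tau\cQ/\langle I'\rangle$ is a realization in the stated range. If $a_1,\ldots,a_r$ generate $\cQ$, this quotient is spanned over $\Omega$ by the $\delta a_i$ and the brackets of length at most $m+2$ in the $a_i$.

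For the last assertion let $X$ be a coordinate ball and $\omega=dx_1\wedge\cdots\wedge dx_m$. Let $\mathfrak{k}$ be the DG Lie algebra with basis $h,a,u,v$ of degrees $0$, $-1$, $-m-1$, $-m-2$, whose non-zero operations are
\[
\delta a=h,\qquad\delta v=u,\qquad[h,u]=u,\qquad[h,v]=v,\qquad[a,u]=v .
\]
Let $\cB=\cT_{X^\sharp}\ltimes(\Omega\otimes_\CC\mathfrak{k})$ and $\cQ=\Cour(\cB)$. The elements $\xi_i=\iota_{\partial/\partial x_i}$, $a$ and $\omega\otimes u$ belong to $\cQ$. In $\cB$ the expression
\[
y=[\xi_1,[\xi_2,\ldots,[\xi_m,[a,\omega\otimes u]]\ldots]]
\]
is equal to $\pm v$, so that $\omega\,\delta y=\pm\omega\otimes u$. Any realization $\cB'$ of $\cQ$ receives a morphism from $\tau\cQ$ which is the identity in degree $-1$. The equality $\omega\,\delta y=\pm\omega\otimes u$ therefore holds in $\tau\cQ$, and then in $\cB'$. Thus $y$ is a non-zero element of degree $-m-2$ of $\cB'$. If $m\geqslant1$, the element $\omega\,\delta\xi_1$ of degree $m$ has non-zero anchor. If $m=0$, then $\delta a\neq0$ in $\cB'$ because $\{a,u\}=u$.
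\end{proof}

\section{Transgression for Courant algebroids}\label{section: courant}

\subsection{Courant algebroids as hierarchies}
Let $k\geqslant1$ and $n=k+1$. Following \cite{BR}, a \emph{$k$-dimensional Courant algebroid} is a Leibniz algebroid $\cQ$ with a symmetric $\cO$-bilinear pairing $\langle\ ,\ \rangle$ with values in $\Omega^{k-1}$ and an $\cO$-linear map $\pi^\dagger\colon\Omega^k\to\cQ$ such that
\begin{itemize}
\item[(C1)] $\pi\circ\pi^\dagger=0$;
\item[(C2)] $L_a\langle b,c\rangle=\langle\{a,b\},c\rangle+\langle b,\{a,c\}\rangle$;
\item[(C3)] $\cyc\iota_a\langle b,c\rangle=0$;
\item[(C4)] $\{a,\pi^\dagger\omega\}=\pi^\dagger L_a\omega$;
\item[(C5)] $\langle a,\pi^\dagger\omega\rangle=\iota_a\omega$;
\item[(C6)] $S(a,b)=\pi^\dagger d\langle a,b\rangle$.
\end{itemize}
These form a category $\CA(X)_k$. We require morphisms to preserve all of the structure, including the pairing; the latter condition is not listed in \cite{BR}, but it is needed for transgression to be a functor.

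A \emph{marking} of a Lie algebroid $\cB$ on $X^\sharp$ is a central section $\fc\in\Gamma(X;\cB^{-n})$ with $\delta\fc=0$. A marking of a hierarchy $N$ is defined in the same way, using $\widehat N$. Morphisms of marked objects preserve the markings. A \emph{Courant-to-Lie morphism} $\cQ\to(\cB,\fc)$ is a morphism of Leibniz algebroids $\psi\colon\cQ\to\Cour(\cB)$ such that $\psi(\pi^\dagger\omega)=\omega\fc$ and $[\psi(a),\psi(b)]=\langle a,b\rangle\fc$.

For $\cQ\in\CA(X)_k$ put $N(\cQ)^{-1}=\cQ$ and $N(\cQ)^{-i}=\Omega^{n-i}\fc$ for $i\geqslant2$, where $\fc$ is a symbol of degree $-n$. For $\omega\in\Omega^k$ we write $\omega\fc=\pi^\dagger\omega$. With this convention, exterior multiplication and $\delta(\omega\fc)=(d\omega)\fc$, $\deg\omega<k$, make $N(\cQ)$ a negative module. Set
\begin{equation}\label{courant hierarchy}
\begin{gathered}
{}[a,b]=\langle a,b\rangle\fc,\qquad[a,\omega\fc]=(\iota_a\omega)\fc,\qquad[\omega\fc,\omega'\fc]=0,\\
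[\bar a,b]=\{a,b\},\qquad[\bar a,\omega\fc]=(L_a\omega)\fc,\qquad[\bar a,\bar b]=\overline{\{a,b\}},\\
\sigma(a)=\iota_a,\qquad\sigma(\bar a)=L_a,\qquad\sigma(\omega\fc)=0 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lemma: courant hierarchy}
{~}
\begin{enumerate}
\item $(N(\cQ),\fc)$ is a marked hierarchy.
\item Courant-to-Lie morphisms $\cQ\to(\cB,\fc)$ are the same as morphisms of marked hierarchies $N(\cQ)\to\cB^{<0}$.
\item The functor $\cQ\mapsto(N(\cQ),\fc)$ is an equivalence between $\CA(X)_k$ and the category of marked hierarchies $(N,\fc)$ such that $\Omega^{n-i}\xrightarrow{\cdot\fc}N^{-i}$ is an isomorphism for all $i\geqslant2$.
\end{enumerate}
\end{lemma}
\begin{proof}
See \ref{subsection: proof of courant hierarchy}.
\end{proof}

\subsection{The equivalence}
Let $\tau^\star\cQ=N(\cQ)^+$. The section $\fc$ is a marking of $\tau^\star\cQ$, since it commutes with $\widehat{N(\cQ)}$ and has zero anchor. For a marked Lie algebroid $(\cB,\fc)$ put $\overline\cB=\cB/\Omega\fc$, and let $\Ann(\fc)\subset\Omega$ be the annihilator of $\fc$.

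\begin{theorem}\label{thm: courant}
{~}
\begin{enumerate}
\item The morphism $\cQ\to(\tau^\star\cQ,\fc)$ is initial among Courant-to-Lie morphisms with source $\cQ$.
\item The functor $\tau^\star$ is an equivalence between $\CA(X)_k$ and the category of marked Lie algebroids $(\cB,\fc)$ on $X^\sharp$ such that
\begin{itemize}
\item[(a)] $\Omega^{n-i}\xrightarrow{\cdot\fc}\cB^{-i}$ is an isomorphism for all $i\geqslant2$, and
\item[(b)] $\cB$ is negatively presented.
\end{itemize}
\item Given {\rm(a)}, condition {\rm(b)} holds if and only if the differential ideal $\Ann(\fc)$ is generated by its component of degree $k$ and the canonical map $(\overline\cB{}^{-1})^\sharp\to\overline\cB$ is an isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two assertions follow by combining Lemma \ref{lemma: courant hierarchy} with Theorem \ref{thm: hierarchies}.

Assume (a), so that $\cB^{<0}=N(\cQ)$ for a Courant algebroid $\cQ$. As a negative module, $N(\cQ)$ is the push-out of $\Omega[n]^{<0}\leftarrow\Omega^k[1]\xrightarrow{\pi^\dagger}\cQ[1]$. Left adjoints preserve push-outs. So, by Lemma \ref{lemma: criterion}, $\tau^\star\cQ$ is the push-out of
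\[
\Omega[n]\longleftarrow(\Omega^k)^\sharp\longrightarrow\cQ^\sharp ,
\]
which is the module considered in \cite{BR}. As $\cE\mapsto\cE^\sharp$ is exact, the cokernel of $\Omega[n]\to\tau^\star\cQ$ is $(\coker\pi^\dagger)^\sharp=(\overline\cB{}^{-1})^\sharp$, and the kernel is the image of $(\ker\pi^\dagger)^\sharp$. This image is $\mathfrak{a}[n]$, where $\mathfrak{a}$ is the differential ideal generated by $\ker\pi^\dagger=\Ann(\fc)\cap\Omega^k$. The counit therefore fits into a diagram with exact rows
\[
\begin{CD}
0 @>>> (\Omega/\mathfrak{a})[n] @>>> \tau^\star\cQ @>>> (\overline\cB{}^{-1})^\sharp @>>> 0\\
@. @VVV @VVV @VVV @.\\
0 @>>> (\Omega/\Ann(\fc))[n] @>>> \cB @>>> \overline\cB @>>> 0 .
\end{CD}
\]
The left vertical map is surjective. Hence the middle one is an isomorphism if and only if the two outer ones are.
\end{proof}

Part (1) is the main theorem of \cite{BR}, and it identifies $\tau^\star\cQ$ with the transgression defined there. Their equivalence for Courant extensions is the case $\Ann(\fc)=0$ of parts (2) and (3).

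\begin{remark}
The case $k=0$ of part (1) also follows from Theorem \ref{thm: hierarchies}. Here $\cQ$ is a Lie algebroid on $X$ with the central section $\fc=\pi^\dagger(1)$, and $\cQ[1]$ is a hierarchy. The initial Courant-to-Lie morphism has the target $\cQ^\sharp/\langle\CC\,\delta\fc\rangle$, which is a Lie algebroid by Lemma \ref{lemma: quotient}.
\end{remark}

\subsection{Some examples}

\begin{example}{\emph{(Pairings with values in a vector bundle)}}
Suppose that $S(a,b)=D(a,b)_V$, where $(\ ,\ )_V$ is a symmetric $\cO$-bilinear pairing with values in a vector bundle $V$ and $D\colon V\to\cQ$ is a first order differential operator. Then $\cQ$ is balanced. An identity of this form is among the axioms of $E$-Courant algebroids (\cite{CLS}) and of $\mathsf{G}$-algebroids (\cite{BHVW}). The latter include the algebroids of $\mathsf{E}_{r(r)}\times\mathbb{R}^+$ generalized geometry for $3\leqslant r\leqslant6$. Theorems \ref{thm: main}, \ref{thm: structure} and \ref{thm: bounded} apply to all of these, with no assumption of exactness or transitivity.
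\end{example}

\begin{example}{\emph{(A Leibniz algebroid with no realization)}}
Let $\dim X\geqslant1$ and $\cQ=\cT\oplus\cO$, with the projection as anchor and $\{\xi+f,\eta+g\}=[\xi,\eta]+\xi(g)$. Denote by $\mathbf{1}$ the generator of the second summand. Then $S(f\xi,\mathbf{1})=0$, whereas $S(\xi,f\mathbf{1})=\xi(f)\mathbf{1}$. So $\cQ$ is not balanced, and $\Cour(\tau\cQ)=\cQ_\bal=\cT$.
\end{example}

\begin{example}{\emph{(Recovering the marking)}}
Let $\cQ$ be a one-dimensional Courant algebroid on a vector bundle, with non-degenerate pairing and nowhere vanishing anchor. We show that $\tau\cQ\cong\tau^\star\cQ$. Thus in this case the marking is determined by the Leibniz algebroid structure.

We shall use the following remark twice. If a vector bundle carries a non-degenerate symmetric form, and an $\cO$-linear map $\mu$ defined on it satisfies $\cyc\langle b,c\rangle\mu(a)=0$, then $\mu=0$. To see this, choose $a$ with $\langle a,a\rangle$ invertible and use the triples $(a,a,a)$ and $(a,a,b)$.

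Here $\lambda_\alpha(a,b)=\langle a,b\rangle\pi^\dagger\alpha$. Choose locally $\alpha$ and $\eta\in\cQ$ with $\iota_\eta\alpha=1$, and put $\zeta=\pi^\dagger\alpha$. Then $\langle\zeta,\zeta\rangle=0$ and $\langle\eta,\zeta\rangle=1$. Adding a multiple of $\zeta$ to $\eta$, we may assume that $\langle\eta,\eta\rangle=0$. Let $V$ be the orthogonal complement of $\eta$ and $\zeta$. In $\tau\cQ$ put $\fc=[\eta,\zeta]$ and $E(a,b)=[a,b]-\langle a,b\rangle\fc$. Then $E(\eta,\zeta)=0$, and \eqref{degree two} gives
\[
\cyc\langle\zeta,a\rangle E(b,c)=\cyc\langle b,c\rangle E(a,\zeta).
\]
The triples $(\eta,\eta,\eta)$, $(\eta,\zeta,\zeta)$, $(\eta,\eta,v)$ and $(\eta,v,v')$, with $v,v'\in V$, show that $E(\eta,\eta)$, $E(\zeta,\zeta)$, $E(\eta,v)$ and $E(v,v')$ vanish. Triples in $V$ and the remark give $E(V,\zeta)=0$. Hence $[a,b]=\langle a,b\rangle\fc$, and in particular $\fc$ is globally defined.

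The Jacobi identity and the remark give $[\cQ,\fc]=0$. Moreover, $\delta\fc=S(\eta,\zeta)=0$ and $\beta\fc=\lambda_\beta(\eta,\zeta)=\pi^\dagger\beta$. Since $\cQ$ generates $\tau\cQ$, the section $\fc$ is a marking, and the identity of $\cQ$ is a Courant-to-Lie morphism to $(\tau\cQ,\fc)$. The two universal properties yield morphisms in both directions between $\tau\cQ$ and $\tau^\star\cQ$. They are mutually inverse because $\cQ$ generates both.
\end{example}

\section{Proofs}\label{section: proofs}

\subsection{Lemma \ref{lemma: identities}}\label{subsection: proof of identities}
{~}\\
(1) The operator $\{a,\ \}$ is a derivation of the bracket, hence of $S$. Applying it to $\ell_f(b,c)=S(fb,c)-fS(b,c)$ we get
\[
\{a,\ell_f(b,c)\}=\ell_{\pi(a)(f)}(b,c)+\ell_f(\{a,b\},c)+\ell_f(b,\{a,c\}),
\]
which is the assertion for $\alpha=df$. If $\alpha$ is replaced by $g\alpha$, both sides of the assertion are multiplied by $g$ and acquire the term $\pi(a)(g)\lambda_\alpha(b,c)$. This proves (1).

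In (2) and (3) we may assume that $\alpha=df$ and $\beta=dg$.

\noindent(2) Since $\lambda_\beta(b,c)=S(gb,c)-gS(b,c)$, formulas \eqref{left center} and \eqref{first slot} give
\[
\{\lambda_\beta(b,c),a\}=-\{gS(b,c),a\}=(\iota_a\beta)\,S(b,c)-\lambda_\beta(S(b,c),a).
\]
Replace $b$ by $fb$ and subtract $f$ times the original equality. Using \eqref{first slot} on the left, we obtain
\[
\lambda_\alpha(\lambda_\beta(b,c),a)-(\iota_a\alpha)\lambda_\beta(b,c)=(\iota_a\beta)\lambda_\alpha(b,c)-\lambda_\beta(\lambda_\alpha(b,c),a).
\]
This says that $\nu_{\alpha,\beta}(a;b,c)+\nu_{\beta,\alpha}(a;b,c)=0$.

\noindent(3) Write (1) for the form $\beta$, replace $a$ by $fa$ and subtract $f$ times the original equality. By \eqref{first slot}, $\pi\circ\lambda=0$ and $L_{fa}\beta-fL_a\beta=(\iota_a\beta)\alpha$, the result is
\begin{multline*}
\lambda_\alpha(a,\lambda_\beta(b,c))=(\iota_a\beta)\lambda_\alpha(b,c)+\lambda_\beta\bigl(\lambda_\alpha(a,b)-(\iota_b\alpha)a,\,c\bigr)\\
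+\lambda_\beta\bigl(b,\,\lambda_\alpha(a,c)-(\iota_c\alpha)a\bigr).
\end{multline*}
That is, $\nu_{\alpha,\beta}(a;b,c)=\nu_{\beta,\alpha}(b;c,a)+\nu_{\beta,\alpha}(c;a,b)$. Now apply (2).

\subsection{Lemma \ref{lemma: e}}\label{subsection: proof of e}
{~}\\
(1) This follows from \eqref{e and brackets} and \eqref{relations in P}.

For the other assertions we use induction on the index $p$ such that $j\in G_p^{-1}$. By \eqref{span two} and \eqref{span one} it is enough to treat $j=f\otimes b$ and $j=df\cdot y$, where $y=[b,j']$ and $j'\in G_{p-1}^{-1}$.

\noindent(2) For $j=f\otimes b$ both sides are equal to $f\iota_b$. For $j=df\cdot[b,j']$ the left hand side vanishes because $\cT_{X^\sharp}^{-2}=0$, and the right hand side vanishes by (1), because $\pi\circ\lambda=0$.

\noindent(3) The element $[\delta a,f\otimes b]=\pi(a)(f)\otimes b+f\otimes\{a,b\}$ is mapped by $e$ to $\{a,fb\}$. For $j=\alpha[b,j']$ we have
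\[
[\delta a,j]=(L_a\alpha)[b,j']+\alpha[\{a,b\},j']+\alpha[b,[\delta a,j']] .
\]
By (1), the induction hypothesis and Lemma \ref{lemma: identities}(1), the image of this element is $\{a,\lambda_\alpha(b,e(j'))\}=\{a,e(j)\}$.

\noindent(4) For $j=f\otimes b$ we have $\delta[a,j]=df\otimes[a,b]+f\otimes S(a,b)$, which is mapped to $\lambda_{df}(a,b)+fS(a,b)=S(a,fb)$.

Let $j=df\cdot y$ with $y\in G_{p-1}^{-2}$, and put $z=e(\delta y)$. Both $y$ and $fy$ lie in $G_{p-1}^{-2}$. By \eqref{span two} and the induction hypothesis, $z$ and $e(\delta(fy))=e(j)+fz$ are sums of values of $S$. Hence, by \eqref{left center} and \eqref{first slot},
\[
\{e(j),a\}=-\{fz,a\}=\pi(a)(f)\,z-\lambda_{df}(a,z).
\]
On the other hand, $\delta j=-df\cdot\delta y$, so that
\[
\delta[a,j]=[\delta a,j]+[a,df\cdot\delta y]=[\delta a,j]+\pi(a)(f)\,\delta y-df\cdot[a,\delta y].
\]
By (1) and (3) the image of this element is
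\[
\{a,e(j)\}+\pi(a)(f)\,z-\lambda_{df}(a,z)=\{a,e(j)\}+\{e(j),a\}.
\]

\subsection{Lemma \ref{lemma: courant hierarchy}}\label{subsection: proof of courant hierarchy}
{~}\\
(1) Write $N=N(\cQ)$. By (C1), (C4) and (C5), formulas \eqref{courant hierarchy} are consistent with the convention $\omega\fc=\pi^\dagger\omega$ for $\omega\in\Omega^k$.

We have $\widehat N^0=\cQ/\pi^\dagger d\Omega^{k-1}$. If $a=\pi^\dagger d\omega$, then $\pi(a)=0$ and $\{b,a\}=\pi^\dagger dL_b\omega$. By (C4)--(C6),
\[
\{a,b\}=\pi^\dagger d\iota_bd\omega-\pi^\dagger L_bd\omega=0 .
\]
So the brackets involving $\widehat N^0$ are well defined. By (C6) and the Leibniz identity, $\widehat N^0$ is a Lie algebra acting on $N$. The action commutes with $\delta$ by (C4). It is by derivations of the bracket, by (C2) and $[L_a,\iota_b]=\iota_{\{a,b\}}$.

The Jacobi identity in $N$ is (C3) for three elements of $\cQ$, and is $\iota_a\iota_b+\iota_b\iota_a=0$ for $a$, $b$ and $\omega\fc$. If two of the arguments have the form $\omega\fc$, all its terms vanish. The derivation property of $\delta$ is (C6) for a pair $a,b$ and Cartan's formula for a pair $a,\omega\fc$ with $\deg\omega<k$; it is trivial for two elements of degree $\leqslant-2$. The Cartan calculus and (C1) show that $\sigma$ is a morphism of DG Lie algebras with $\sigma(\omega y)=\omega\sigma(y)$.

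For all $x\in\widehat N$ we have $[x,\omega\fc]=\sigma(x)(\omega)\fc$. This shows that $\fc$ is central and gives \eqref{leibniz rule} for $y=\omega'\fc$. For $y\in\cQ$ only $\omega\in\cO$ occurs, and \eqref{leibniz rule} follows from the Leibniz rule in $\cQ$ and the $\cO$-bilinearity of the bracket of $N$.

\noindent(2) A morphism of marked hierarchies must send $\omega\fc$ to $\omega\fc$, so it is determined by its component $\psi$ of degree $-1$. In any marked hierarchy, \eqref{leibniz rule} gives $[x,\omega\fc]=\sigma(x)(\omega)\fc$, and we have $\delta(\omega\fc)=(d\omega)\fc$ for $\deg\omega<k$. Comparing with \eqref{courant hierarchy}, we see that $\psi$ extends if and only if it is a Courant-to-Lie morphism.

\noindent(3) The argument of (2) shows that the functor is fully faithful. Let $(N,\fc)$ be a marked hierarchy satisfying the stated condition. As in Lemma \ref{lemma: derived}, $\cQ=N^{-1}$ is a Leibniz algebroid under $\{a,b\}=[\bar a,b]$. Define $\pi^\dagger$ and the pairing by $\pi^\dagger\omega=\omega\fc$ and $\langle a,b\rangle\fc=[a,b]$. Then \eqref{courant hierarchy} holds. Axiom (C1) follows from $\sigma(\fc)=0$, axioms (C2) and (C3) from the Jacobi identity, axioms (C4) and (C5) from $[x,\omega\fc]=\sigma(x)(\omega)\fc$, and axiom (C6) from $\delta[a,b]=S(a,b)$. Thus $\cQ\in\CA(X)_k$ and $N\cong N(\cQ)$.

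\end{document}
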